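\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntt}[thm]{Notation}
\newtheorem*{clm}{Claim}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[The dichotomy for Bourgain-Rosenthal-Schechtman spaces]
{A short proof of the dichotomy for Bourgain-Rosenthal-Schechtman spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bourgain-Rosenthal-Schechtman spaces, rearrangement-invariant
spaces, Haar system}

\begin{abstract}
Konstantos, Motakis, and Speckhofer recently proved a dichotomy for the
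Bourgain-Rosenthal-Schechtman subspaces of a separable
rearrangement-invariant space with the Fatou property and non-trivial Boyd
indices: they form uncountably many isomorphism classes, unless all the
infinite-dimensional ones are isomorphic to the whole space. We give a short
proof that does not need the Fatou property. It uses neither Stein's
inequality, nor an ordinal index of Banach spaces, nor the factorization
properties of the Haar system. We also show that the Hardy space version of
the dichotomy is a special case.
\end{abstract}

\maketitle

\noindent\textbf{AI usage statement.} This paper was written by a language
model.

\tableofcontents

\section{Introduction}

The first uncountable family of mutually non-isomorphic complemented
subspaces of $L_p$, $1<p<\infty$, $p\neq2$, is due to Bourgain, Rosenthal,
and Schechtman~\cite{BRS}. It is extracted from a transfinite sequence of
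spaces built from disjoint and independent sums. Ghawadrah~\cite{Gh} carried
this result over to non-Hilbertian reflexive Orlicz function spaces.
Konstantos, Motakis, and Speckhofer~\cite{KMS} then studied the corresponding
spaces $R_\alpha^Y$, $\alpha<\omega_1$, in the mean-zero part $Y=X^0$ of an
arbitrary Haar system space $X$. Their main result
\cite[Theorems~A and~9.1]{KMS} is the following theorem, under the additional
hypothesis that $X$ has the Fatou property.

\begin{thmA}\label{main}
Suppose that the Haar system space $X$ has non-trivial Boyd indices, and put
$Y=X^0$. Exactly one of the following statements is true.
\begin{enumerate}[label=(\alph*)]
\item For some strictly increasing family $(\alpha_\xi)_{\xi<\omega_1}$ of
countable ordinals, no two of the spaces $R^Y_{\alpha_\xi}$ are isomorphic.
\item $R_\alpha^Y\simeq Y$ whenever $\omega\le\alpha<\omega_1$.
\end{enumerate}
Each of the following statements is equivalent to (b).
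\begin{enumerate}[label=(\alph*),start=3]
\item $Y$ embeds complementably into $R_\alpha^Y$ for some $\alpha<\omega_1$.
\item Some independent sequence in $Y$ is equivalent to the Haar basis of $Y$
and spans a complemented subspace of $Y$.
\end{enumerate}
\end{thmA}

The only earlier proof known to us is the one in~\cite{KMS}, which extends
the method of~\cite{BRS}. We keep its overall plan: find a complemented copy
of $Y$ in some $R_\alpha^Y$, extract an independent sequence at a minimal
ordinal, move this sequence to the other spaces, and apply Pe\l czy\'nski's
decomposition method. We replace the three substantial steps.

The first is the complementation of the tree spaces. In
\cite[Section~6]{KMS}, Stein's inequality is applied along two lexicographic
orders of the tree. We borrow these orders and observe that the orthogonal
projection is an average of products of two martingale transforms, one for
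each order. The complementation of all tree spaces also provides everything
that the decomposition method requires, so we need not prove that the spaces
$R_\alpha^Y$ are isomorphic to their squares.

The second is the complemented $Y$-index of \cite[Section~7]{KMS}. Its
countability rests on a boundedness principle for well-founded trees. We
apply the classical form of that principle directly to the trees defining the
spaces, in the spirit of Bossard~\cite{Bo} and Ghawadrah~\cite{Gh}. The
projection onto the resulting copy of $Y$ is a conditional expectation, which
is why the Fatou property disappears.

The third and longest step is the theorem on complemented embeddings into
unconditional decompositions (\cite[Theorem~1.1]{BRS},
\cite[Theorem~3.1]{Gh}, \cite[Theorem~8.1]{KMS}). Our main observation is
that it can be avoided by changing the property for which the ordinal is
minimal. Call a space \emph{small} if every operator on $Y$ that factors
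through it has a Haar diagonal tending to zero in the mean, and consider the
first $R_\alpha^Y$ that is not small. Smallness passes to finite sums by the
triangle inequality, so the primary factorization property is not needed. The
remaining gliding hump argument involves no Gamlen-Gaudet selection of
intervals, no almost faithful Haar systems, and no off-diagonal estimates.

The tools in this last argument are known. Level averages of the diagonal and
faithful Haar systems are used in~\cite{LMMS,LS}, attaching a function to an
operator goes back to Enflo and Maurey~\cite{Ma}, and the choice of signs by
averaging is standard in the study of large diagonals begun by
Andrew~\cite{An}. Tong's diagonal lemma~\cite{To} already appears
in~\cite{BRS,KMS}. We apply it to both factors of an operator, which makes
their product exactly diagonal.

Sections~\ref{sec:prelim}--\ref{sec:proof} contain the proof of
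Theorem~\ref{main}. Section~\ref{sec:hardy} is a supplement, in which the
Hardy space version \cite[Theorem~9.2]{KMS} is deduced from it.

\section{Haar system spaces and distributional copies}\label{sec:prelim}

We fix the notation, list the standard facts on $X$ that we use, and record
two well-known lemmas.

\begin{ntt}
Scalars are real and operators are bounded. We write $[x_i]$ for a closed
linear span and $\langle f,g\rangle=\int_0^1fg$. Let $\D^n$ consist of the
dyadic intervals in $[0,1)$ of length $2^{-n}$, and enumerate
$\D=\bigcup_{n\ge0}\D^n$ level by level. If $I^+$ and $I^-$ are the left and
right halves of $I$, then $h_I=\chi_{I^+}-\chi_{I^-}$. The Rademacher
functions are $r_n=\sum_{I\in\D^n}h_I$. A \emph{dyadic set} is a finite union
of dyadic intervals.
\end{ntt}

\begin{dfn}
A \emph{Haar system space} $X$ is obtained by completing the dyadic step
functions in a norm such that $\|1\|=1$ and $\|f\|$ depends only on the
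distribution of $|f|$. We put $X^0=[h_I:I\in\D]$. Let $\kappa f(x)=f(2x)$ for
$x<1/2$ and $\kappa f(x)=0$ otherwise. The \emph{Boyd indices} of $X$ are
\[
p_X=\lim_n\frac{n}{\log_2\|\kappa^{-n}\|}\qquad\text{and}\qquad
q_X=\lim_n\frac{n}{\log_2(1/\|\kappa^{n}\|)},
\]
where $\kappa^{-n}$ is defined on $\kappa^n(X)$. They are \emph{non-trivial}
if $p_X>1$ and $q_X<\infty$.
\end{dfn}

Until the end of Section~\ref{sec:proof}, $X$ has non-trivial Boyd indices
and $Y=X^0$. The norm of $X$ is then not equivalent to the supremum norm, so
$X$ is a separable rearrangement-invariant function space in the usual sense
\cite[Section~2.4]{Sp}. It has the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} $X$ embeds continuously in $L_1$, and both membership in $X$
and the norm of $f$ depend only on the distribution of $|f|$.
\item\label{F2} Conditional expectations are contractions on $X$
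\cite[Theorem~2.a.4]{LT2}.
\item\label{F3} The Haar basis of $Y$ is unconditional
\cite[Theorem~2.c.6]{LT2}. We fix $K$ such that every multiplier
$h_I\mapsto\lambda_Ih_I$ has norm at most $K\sup_I|\lambda_I|$.
\end{enumerate}

\begin{lem}\label{transfer}
Let $(f_i)$ and $(g_i)$ be sequences in $Y$ with the same joint distribution.
Then $f_i\mapsto g_i$ extends to an isometry from the space of
$\sigma((f_i))$-measurable elements of $Y$ onto the space of
$\sigma((g_i))$-measurable ones. If $[f_i]$ is complemented in $Y$, then so
is $[g_i]$.
\end{lem}

\begin{proof}
By \ref{F1}, the map $\phi(f_1,f_2,\dots)\mapsto\phi(g_1,g_2,\dots)$, with
$\phi$ Borel, is such an isometry. If $[f_i]$ is complemented in $Y$, then
$[g_i]$ is complemented in the range of this isometry, and the range is
complemented in $Y$ by~\ref{F2}.
\end{proof}

A Schauder decomposition with coordinate projections $(P_i)$ is
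\emph{$a$-unconditional} if all finite sums $\sum\pm P_i$ have norm at
most $a$.

\begin{lem}[Tong]\label{tong}
Let $(P_i)$ and $(Q_i)$ be the coordinate projections of an $a$-unconditional
decomposition of $Z$ and a $b$-unconditional decomposition of $W$. For every
operator $S\colon Z\to W$, the series $\sum_iQ_iSP_i$ converges strongly to
an operator of norm at most $ab\|S\|$.
\end{lem}

\begin{proof}
The $n$th partial sum is the average of
$(\sum_{i\le n}\theta_iQ_i)S(\sum_{i\le n}\theta_iP_i)$ over
$\theta\in\{\pm1\}^n$, so its norm is at most $ab\|S\|$. On each finitely
supported vector the partial sums are eventually constant, and such vectors
are dense.
\end{proof}

\section{Bourgain-Rosenthal-Schechtman spaces over trees}

We recall the spaces $R_\alpha=R_\alpha^Y$ and their description by trees,
which goes back to \cite[Section~3]{BRS}. We then show that all tree spaces
are complemented and apply the decomposition method to them.

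\begin{dfn}
A \emph{distributional copy} of a subspace of $Y$ is its image under a linear
map that preserves distributions (and hence joint distributions). An
\emph{independent sum} of countably many closed subspaces of $Y$ is the
closed span of independent distributional copies of them.

Write $f'(x)=f(2x\bmod1)$. Put $R_0=\{0\}$ and
\[
R_{\alpha+1}=\{ar_0+\chi_{[0,1/2)}f'+\chi_{[1/2,1)}g':
a\in\R,\ f,g\in R_\alpha\}.
\]
For a limit ordinal $\alpha<\omega_1$, let $R_\alpha$ be an independent sum
of $(R_\beta)_{\beta<\alpha}$.
\end{dfn}

\begin{rem}\label{sums}
Any two independent sums of the same spaces are distributional copies of each
other. The summands form an unconditional decomposition, because the
projection onto any set of them is a conditional expectation. Also,
\begin{equation}\label{successor}
R_{\alpha+1}=\R r_0\oplus R_\alpha'\oplus r_0R_\alpha'
\simeq\R\oplus R_\alpha\oplus R_\alpha,
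\end{equation}
where $R_\alpha'=\{f':f\in R_\alpha\}$ is a distributional copy of $R_\alpha$
independent of $r_0$. The projections onto the first two summands are again
conditional expectations.
\end{rem}

\begin{ntt}
Let $\Sigma$ be the set of non-empty finite sequences in $\N$, and write
$s\sqsubseteq t$ if $s$ is an initial segment of $t$. Re-index the Rademacher
functions as $(\varepsilon_t)_{t\in\Sigma}$. The Walsh functions
$w_F=\prod_{t\in F}\varepsilon_t$, with $F\subset\Sigma$ finite and
non-empty, have the same linear span as the Haar basis. For $N\subset\Sigma$,
let $Y(N)$ consist of the $\sigma(\varepsilon_t:t\in N)$-measurable elements
of $Y$. By Lemma~\ref{transfer} and~\ref{F2}, if $N$ is infinite, then
$Y(N)=[w_F:F\subset N]$, and this is a complemented isometric copy of~$Y$.
\end{ntt}

\begin{dfn}
A \emph{tree} is a set $T\subset\Sigma$ closed under taking non-empty initial
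segments; we leave out the usual root $\emptyset$. It is \emph{well-founded}
if it has no infinite branch. Its \emph{tree space} is
\[
R_T=[w_F: F\text{ is a non-empty finite $\sqsubseteq$-chain in }T].
\]
\end{dfn}

Let $T^+=\{(1)\}\cup\{(1)^\frown t:t\in T\}$ be the tree $T$ with a new node
placed below it. Then
$R_{T^+}=\R\varepsilon_{(1)}\oplus R'\oplus\varepsilon_{(1)}R'$, where $R'$
is a distributional copy of $R_T$ independent of $\varepsilon_{(1)}$. Given
countably many trees, we relabel their first entries to make them disjoint
and denote the union by $\bigsqcup$. Its tree space is an independent sum of
their tree spaces. Define
\[
T_0=\emptyset,\qquad T_{\alpha+1}=T_\alpha^+,\qquad
T_\alpha=\bigsqcup_{\beta<\alpha}T_\beta\quad\text{for limit }\alpha.
\]
By induction and Remark~\ref{sums}, $T_\alpha$ is well-founded of rank
$\alpha$, and $R_{T_\alpha}$ is a distributional copy of $R_\alpha$. We may
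therefore take $R_\alpha=R_{T_\alpha}$ from now on. For $\alpha\ge\omega$,
the tree $T_\alpha$ contains arbitrarily long finite chains.

\begin{prop}\label{complemented}
Let $T$ be a tree. Put $P_Tw_F=w_F$ if $F$ is a chain in $T$, and $P_Tw_F=0$
otherwise. Then $P_T$ extends to a projection of $Y$ onto $R_T$ with
$\|P_T\|\le K^2$.
\end{prop}

\begin{proof}
Given a linear order on $\Sigma$, put $D_tw_F=w_F$ if $\max F=t$, and
$D_tw_F=0$ otherwise. A finite combination $f$ of Walsh functions involves
finitely many nodes $t_0<\dots<t_n$. Substituting $r_j$ for
$\varepsilon_{t_j}$ preserves norms and turns $D_{t_j}f$ into a combination
of the $h_I$, $I\in\D^j$. By~\ref{F3}, the $D_t$ thus extend to the
coordinate projections of a $K$-unconditional decomposition of $Y$.

Consider the two lexicographic orders on $\Sigma$ induced by the usual order
of $\N$ and by its reverse. In both, a node comes after its proper initial
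segments, whereas two $\sqsubseteq$-incomparable nodes are ordered in
opposite ways. Hence $t$ is the maximum of $F$ in both orders if and only if
$F$ is a chain with top node $t$. If $(D_t)$ and $(D_t')$ are the projections
for these orders, then
\[
P_T=\sum_{t\in T}D_tD_t'=\sum_{t\in\Sigma}D_t\E_TD_t',
\]
where $\E_T$ is the conditional expectation onto $Y(T)$. Apply
Lemma~\ref{tong}.
\end{proof}

\begin{cor}\label{pelczynski}
If $R_T$ contains a complemented copy of $Y$, then $R_T\simeq Y$.
\end{cor}

\begin{proof}
For any tree $T$, the tree $T^\infty=\bigsqcup_{n\in\N}T$ satisfies
$R_{T^\infty}\simeq R_{T^\infty}\oplus R_T$. Since $R_{T^\infty}$ is
complemented in $Y$, we get $Y\simeq Y\oplus R_T$. For a tree consisting of
one infinite branch, this reads $Y\simeq Y\oplus Y$. So if
$R_T\simeq Y\oplus Z$, then
\[
R_T\simeq Y\oplus Y\oplus Z\simeq Y\oplus R_T\simeq Y.\qedhere
\]
\end{proof}

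\section{Complemented copies from infinite branches}

The trees form a closed subset of $\{0,1\}^\Sigma$. We use the classical
boundedness theorem \cite[Theorem~31.2]{Ke}: \emph{on an analytic set of
well-founded trees, the rank is bounded by a countable ordinal}.

\begin{prop}\label{boundedness}
If a Banach space $W$ is isomorphic to $R_\alpha$ for uncountably many
$\alpha<\omega_1$, then $W$ contains a complemented copy of $Y$.
\end{prop}

\begin{proof}
A tree $T$ satisfies $R_T\simeq W$ if and only if there are operators
$A\colon W\to Y$ and $B\colon Y\to W$ with
\begin{equation}\label{closed}
BA=\mathrm{id}_W\qquad\text{and}\qquad AB=P_T.
\end{equation}
The map $T\mapsto P_T$ is strongly continuous, since $\|P_T\|\le K^2$ and
$P_Tw_F$ depends only on $T\cap F$. Closed balls of operators between
separable Banach spaces are Polish in the strong operator topology, and
composition is jointly continuous on them. So for each $c\in\N$, the triples
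$(T,A,B)$ satisfying \eqref{closed} and $\|A\|,\|B\|\le c$ form a closed
subset of a Polish space. Projecting and taking the union over $c$, we see
that $\{T:R_T\simeq W\}$ is analytic.

This set contains well-founded trees of arbitrarily large countable rank. It
therefore contains a tree $T$ with an infinite branch $N$, and
$Y(N)\subset R_T$ is a complemented copy of $Y$.
\end{proof}

\section{Small spaces and unconditional Schauder decompositions}

We introduce the property used in the minimality argument. It is preserved by
finite sums, and an unconditional sum can destroy it only by containing a
complemented block copy of the Haar basis.

\begin{dfn}
For an operator $S$ on $Y$, let
\[
d_n(S)=\sum_{I\in\D^n}\frac{\langle h_I,Sh_I\rangle}{|I|}\chi_I
\qquad\text{and}\qquad\delta(S)=\limsup_n\|d_n(S)\|_1.
\]
A Banach space $Z$ is \emph{small} if $\delta(BA)=0$ for all operators
$A\colon Y\to Z$ and $B\colon Z\to Y$.
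\end{dfn}

\begin{lem}\label{small}
The space $\R$ is small, and finite direct sums of small spaces are small. A
space containing a complemented copy of $Y$ is not small.
\end{lem}

\begin{proof}
By \ref{F3}, $\|d_n(S)\|_\infty\le K\|S\|$, so $\delta$ is a continuous
seminorm. This gives the assertion on sums. If the range of $S$ is spanned by
a dyadic step function, then $d_n(S)=0$ for large $n$. By continuity,
$\delta$ vanishes on all rank-one operators, so $\R$ is small. The last
assertion holds because $\delta(\mathrm{id}_Y)=1$.
\end{proof}

\begin{prop}\label{blocks}
Suppose that $Z$ is not small but has an unconditional decomposition
$(Z_i)_{i\ge1}$ into small spaces. Then some block sequence of $(Z_i)$ is
equivalent to the Haar basis of $Y$ and spans a complemented subspace of $Z$.
\end{prop}

\begin{proof}
Choose $A\colon Y\to Z$ and $B\colon Z\to Y$ with $\delta(BA)>0$. Composing
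$A$ with a Haar multiplier with suitable entries $\pm c$ replaces each
$d_n(BA)$ by $c|d_n(BA)|$. So we may assume that $\limsup_n\int d_n(BA)>1$.
As these functions are uniformly bounded, there are an infinite set
$L\subset\N$ and $g\in L_2$ such that
\[
d_n(BA)\to g\ \text{ weakly in $L_2$ along $L$},\qquad\int_0^1g>1.
\]
Call a dyadic set $E$ \emph{good} if $\int_E(g-1)>0$. Thus $[0,1)$ is good.
For $M\subset\N$, let $Q_M$ be the natural projection of $Z$ onto
$[Z_i:i\in M]$.

\begin{clm}
For every good set $E$ and every $m\ge0$, there are $m'>m$ and a mean-zero
dyadic step function $u$ with $|u|=\chi_E$ such that both sets $[u=\pm1]$ are
good and $\langle u,BQ_{(m,m']}Au\rangle>|E|$.
\end{clm}

Put $S=BQ_{(m,\infty)}A$. The difference $BA-S$ factors through the small
space $Z_1\oplus\dots\oplus Z_m$, so $d_n(S)\to g$ weakly along $L$ as well.
Let $g_n=\E(g\mid\sigma(\D^n))$. Choose $n\in L$ so large that $E$ is a union
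of intervals in $\D^n$ and
\[
\int_Ed_n(S)>|E|,\qquad\|g-g_n\|_1<\int_E(g-1).
\]
Consider $u=\sum_{J\in\D^n,\,J\subset E}\theta_Jh_J$ with signs $\theta_J$.
The average of $\langle u,Su\rangle$ over all choices of signs is
$\int_Ed_n(S)$. We can thus fix signs with $\langle u,Su\rangle>|E|$, and
then $m'>m$ with $\langle u,BQ_{(m,m']}Au\rangle>|E|$. Since $u$ is
orthogonal to $1$ and to $g_n$,
\[
2\int_{[u=\pm1]}(g-1)=\int_E(g-1)\pm\langle u,g-g_n\rangle>0.
\]
This proves the claim.

Apply the claim once for each $I\in\D$, in the given order, starting with
$E=[0,1)$ and $m=0$. Denote the resulting function by $u_I$ and the
projection $Q_{(m,m']}$ by $Q_I$. At the step for $I^\pm$, take
$E=[u_I=\pm1]$, and always let $m$ be the number $m'$ from the preceding
step. Then the $Q_I$ are the coordinate projections of a blocking of $(Z_i)$,
the system $(u_I)$ has the same joint distribution as $(h_I)$, and
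\[
\lambda_I:=|I|^{-1}\langle u_I,BQ_IAu_I\rangle>1\qquad(I\in\D).
\]

By Lemma~\ref{transfer}, $Uh_I=u_I$ defines an isometry of $Y$ onto its
$\sigma((u_I))$-measurable part. The operator
$Vf=U^{-1}\E(f\mid\sigma((u_I)))$ on $Y$ satisfies
$\langle h_I,Vf\rangle=\langle u_I,f\rangle$. Let
$\pi_If=|I|^{-1}\langle h_I,f\rangle h_I$. By Lemma~\ref{tong}, the operators
\[
\widetilde A=\sum_{I\in\D}Q_IAU\pi_I\qquad\text{and}\qquad
\widetilde B=\sum_{I\in\D}\pi_IVBQ_I
\]
are bounded. We have $\widetilde Ah_I=Q_IAu_I$ and
\[
\widetilde B\widetilde Ah_I=\pi_IVBQ_IAu_I=\lambda_Ih_I.
\]
Since $\lambda_I>1$, the operator $\widetilde B\widetilde A$ is invertible
by~\ref{F3}. Hence $\widetilde A$ is an isomorphic embedding, and
$\widetilde A(\widetilde B\widetilde A)^{-1}\widetilde B$ is a projection
onto its range. The required block sequence is $(Q_IAu_I)_{I\in\D}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

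We show that (b), (c), (d), and the failure of (a) are all equivalent.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{(b)$\Rightarrow$not (a).} This holds because there are only countably
many finite ordinals.

\smallskip\noindent
\emph{Not (a)$\Rightarrow$(c).} If the spaces $R_\alpha$ formed uncountably
many isomorphism classes, the least ordinals of the classes would
witness~(a). So there are countably many classes, and one of them contains
$R_\alpha$ for uncountably many $\alpha$. Apply
Proposition~\ref{boundedness}.

\smallskip\noindent
\emph{(c)$\Rightarrow$(d).} By Lemma~\ref{small}, there is a least $\alpha$
such that $R_\alpha$ is not small. Clearly $\alpha\ne0$, and
by~\eqref{successor} and the same lemma, $\alpha$ is not a successor. So
$R_\alpha$ is an independent sum of small spaces, and
Proposition~\ref{blocks} applies. The block sequence it provides is
independent. Its closed span is complemented in $R_\alpha$, and hence in $Y$
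by Proposition~\ref{complemented}.

\smallskip\noindent
\emph{(d)$\Rightarrow$(b).} Let $(x_n)$ be as in (d), and let
$\omega\le\alpha<\omega_1$. Choose disjoint infinite sets $N_n\subset\Sigma$,
and replace each $x_n$ by an element of $Y(N_n)$ with the same distribution.
The joint distribution is unchanged, so by Lemma~\ref{transfer} the sequence
is still as in~(d). Equivalence to a basis and complementation of the span
are preserved by sufficiently small perturbations
\cite[Proposition~1.a.9]{LT1}. We may therefore assume that $x_n\in Y(F_n)$
with $F_n\subset N_n$ finite.

Since $T_\alpha$ has arbitrarily long chains, we can recursively choose
pairwise disjoint chains $C_n\subset T_\alpha$ with $\#C_n=\#F_n$. Renaming
the variables of $x_n$ by a bijection $F_n\to C_n$ gives functions
$y_n\in Y(C_n)\subset R_\alpha$ with the same joint distribution as $(x_n)$.
By Lemma~\ref{transfer}, $[y_n]$ is a copy of $Y$ that is complemented in
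$Y$, and hence in $R_\alpha$. Corollary~\ref{pelczynski} gives
$R_\alpha\simeq Y$.
\end{proof}

\section{Dyadic Hardy spaces}\label{sec:hardy}

Now let $X$ be any Haar system space. Its Hardy space $H_X$ is the completion
of the span of the Haar functions in the norm
$\|\sum a_Ih_I\|=\|(\sum a_I^2\chi_I)^{1/2}\|_X$. Here the order of the
Rademacher functions matters. Following~\cite{KMS}, call a non-empty family
$\mathcal T$ of finite subsets of $\N\cup\{0\}$ a \emph{disjointly branching
tree} if it is closed under initial segments and any two members intersect in
a common initial segment. Its tree space is the closed span in $H_X$ of the
products $\prod_{n\in F}r_n$, where $F\ne\emptyset$ lies in a member of
$\mathcal T$.

The Hardy version of the dichotomy \cite[Theorem~9.2]{KMS} assumes that all
these tree spaces are complemented. We show that this assumption leads back
to Theorem~\ref{main}; compare \cite[Problem~3]{KMS}. The tree and the first
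test functions below are adapted from the yardstick families of
\cite[Section~10]{KMS}.

\begin{prop}\label{hardy}
If the tree space of every disjointly branching tree is complemented in
$H_X$, then $X$ has non-trivial Boyd indices.
\end{prop}

\begin{proof}
For each pair $(k,l)\in\N^2$, put $m=2^k$ and choose successive sets of
integers
\[
G<G_1<\dots<G_m<\{s_1\}<\dots<\{s_m\},\qquad\#G=l,\quad\#G_j=k,
\]
using different integers for different pairs. The initial segments of all the
sets $G\cup G_j\cup\{s_j\}$ form a single disjointly branching tree.

The substitutions $r_n\mapsto\pm r_n$ form a compact group of isometries of
$H_X$, which acts on the Walsh functions by distinct characters. As
in~\cite{Ru}, average the conjugates of a projection onto the tree space over
this group. The result is a bounded projection $P$ onto the same space that
commutes with the group, so it annihilates the remaining Walsh functions. Put
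$C=\|P\|$.

Fix $(k,l)$, and let $\E_j$ be the conditional expectation given $r_n$,
$n\in G\cup G_j$. If $f_1,\dots,f_m$ are functions of the $r_n$ with $n<s_1$,
then $P\sum_jf_jr_{s_j}=\sum_j(\E_jf_j)r_{s_j}$. Therefore
\[
\Big\|\Big(\sum_j(\E_jf_j)^2\Big)^{1/2}\Big\|_X
\le C\Big\|\Big(\sum_jf_j^2\Big)^{1/2}\Big\|_X.
\]
Let $f$ be a function of the $r_n$, $n\in G$. Put
$E_j=[r_n=1\text{ for all }n\in G_j]$ and $E=\bigcap_jE_j$. The sets $E_j$
have measure $1/m$ and are independent of each other and of $f$.

First take $f_j=f\chi_E$. Then $\E_jf_j=m|E|f\chi_{E_j}$, and
$|\bigcup_jE_j|\ge1/2$, so
\[
\tfrac12m|E|\,\|f\|_X\le C\sqrt m\,\|f\chi_E\|_X.
\]
Next take the disjointly supported functions
$f_j=f\chi_{E_j}\prod_{i\ne j}(1-\chi_{E_i})$. Then
$|\E_jf_j|\ge e^{-1}|f|\chi_{E}$, so
\[
e^{-1}\sqrt m\,\|f\chi_E\|_X\le C\|f\|_X.
\]

Fix $k$ with $\sqrt m\ge2eC$, and put $\nu=km$. Then $|E|=2^{-\nu}$, and
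$f\chi_E$ has the distribution of $\kappa^\nu f$. As $l$ varies, $f$ can have
the distribution of any dyadic step function. Hence
\[
2^{1-\nu}\|f\|_X\le\|\kappa^\nu f\|_X\le\tfrac12\|f\|_X\qquad(f\in X).
\]
Iteration gives $p_X\ge\nu/(\nu-1)>1$ and $q_X\le\nu<\infty$.
\end{proof}

\begin{cor}
Under the hypothesis of Proposition~\ref{hardy}, the conclusions of
Theorem~\ref{main} hold for $Y=H_X$.
\end{cor}

\begin{proof}
Non-trivial Boyd indices imply that $H_X=X^0$ with equivalent norms
\cite[Theorems~1.d.6 and~2.c.6]{LT2}. The spaces $R_\alpha^{H_X}$ are given
by the same recursion as the $R_\alpha$, with independent copies obtained by
substituting disjoint subsequences of $(r_n)$ for $(r_n)$. They are therefore
realizations of the spaces $R_\alpha^{X^0}$.
\end{proof}

\end{document}
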